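\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathptmx}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\bb}{\mathbb}
\newcommand{\cc}{\mathcal}
\newcommand{\Gm}{\bb G_m}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defs}[thm]{Definition}

\begin{document}

\title{On the motivic spectral sequence in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grayson's tower for algebraic $K$-theory is identified with the slice tower
for every unramified regular scheme, and for every smooth scheme over a
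Dedekind domain with perfect residue fields. No prime is inverted, and for
local rings no sheafification is needed. The Grayson and Voevodsky motivic
spectral sequences of these schemes are therefore isomorphic. This extends
theorems of Suslin and of Garkusha--Panin from fields to mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic $K$-theory is tied to motivic cohomology by the {\it motivic
spectral sequence}
   $$E_2^{pq}=H^{p-q}(X,\bb Z(-q))\Longrightarrow K_{-p-q}(X).$$
Two of its constructions make sense for any regular Noetherian scheme $X$ of
finite dimension:
\begin{itemize}
\item[(Gr)] Grayson's~\cite{Gr}, from vector bundles with commuting
automorphisms;
\item[(Sl)] Voevodsky's~\cite{VAppr}, from the slice tower of the spectrum
$KGL$.
\end{itemize}

Whether they agree is part of a problem of Suslin. For smooth varieties
Suslin~\cite{Sus} identified the $E_2$-term of (Gr) with motivic cohomology,
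and Levine~\cite{Lev} did the same for (Sl). Garkusha and Panin~\cite{GP} then
identified the two towers over a perfect field. In mixed characteristic (Sl)
is now well understood. Over a Dedekind domain its $E_2$-term is given by
higher Chow groups~\cite{Spi,Bac}, and Bachmann--Elmanto--Morrow~\cite{BEM}
treat arbitrary schemes. We know of no earlier comparison with (Gr) in this
setting, even for $\spec\bb Z$. A related result of Zhang~\cite{Zh} compares
the stabilized theory of finite correspondences with the zeroth slice, after
inverting the residue characteristics.

We prove that (Gr) and (Sl) agree integrally, as towers, for all unramified
regular schemes and for all smooth schemes over Dedekind domains with perfect
residue fields, such as rings of integers of number fields (see
Theorem~\ref{main}). For the local rings of these schemes the comparison holds
for Grayson's original, unsheafified tower (see Theorem~\ref{local}).

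Over a field the comparison rests on strict homotopy invariance of homotopy
invariant presheaves with transfers. This theorem is false over a discrete
valuation ring; see Druzhinin--Kolderup--{\O}stv{\ae}r~\cite{DKO}, who repair
it by a further localization of the presheaves. We show that Grayson's
presheaves need no repair. The new ingredients are the rigidity and excision
theorems of Section~\ref{secrig}. They use an explicit correspondence,
suggested by the Dennis--Stein symbol~\cite{DS}, which removes the poles of
one automorphism at the places where another tends to $1$.

Several other ideas are borrowed. Towers defined by supports go back to
Walker~\cite{Wlk} and Friedlander--Suslin~\cite{FS}. The cancellation argument
and the use of relative curves are Voevodsky's~\cite{VCan,VPre}, and rational
contractibility is Suslin's~\cite{Sus}. Treating the generic fibre separately
from the part supported on the closed fibre follows~\cite{DKO}.

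One would like to have the comparison for all regular schemes, and we do not
obtain it. For instance, the ring $\bb Z_p[[x,y]]/(xy-p)$ is not covered.

All schemes below are Noetherian of finite dimension. Presheaves take values
in the $\infty$-category of spectra unless we say otherwise.

\section{Preliminaries}

\subsection{Notation}

For a presheaf $E$ put $LE(X)=|d\mapsto E(X\times\Delta^d)|$, and let $E_\nis$
be the Nisnevich sheafification of $E$. For a closed $W\subset X$ and for
$f\in\cc O(X)$ put
   $$E_W(X)=\fib(E(X)\to E(X\setminus W)),\qquad
     \Gamma_fE(X)=\fib(E(X)\to E(X[1/f])).$$
If $X$ is affine, $X^\loc$ is its localization at $1+f\cc O(X)$, and $X^h$ is
its henselization along $f$.

We write $K$ for homotopy $K$-theory, which is Quillen's $K$-theory on regular
schemes. Let $F^n(X)$ be the spectrum of maps from the unit of $SH(X)$ to
$f_nKGL_X$. By~\cite[Theorem~1.1]{BEM} the $F^n$ form a multiplicative
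filtration of $F^0=K$ by $\bb A^1$-invariant Nisnevich sheaves which commute
with filtered colimits of rings. This is the {\it slice tower}. Motivic
cohomology is defined by $\bb Z(n)[2n]=F^n/F^{n+1}$.

Let $W$ be affine and of finite type over $X=\spec A$. A {\it place\/} of $W$
over $X$ is a point of $W$ with a valuation $v$ of its residue field that is
nonnegative on $A$. A function on $W$ is {\it bounded\/} if $v$ is nonnegative
on it at every place. Equivalently, it is integral over $A$.

\subsection{$K$-theory with finite supports}

For $X=\spec A$ and $Y=\Gm^n$ let $K(X,Y)=\colim K_W(X\times Y)$, where $W$
runs over the closed subsets finite over $X$. If $X$ is regular, the resolution
theorem identifies this with the $K$-theory of the exact category $\cc P(X,Y)$
of finitely generated projective $A$-modules with $n$ commuting automorphisms.
Setting the coordinate $u_i$ equal to $1$ defines commuting idempotents $e_i$.
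The summand killed by all of them is the {\it reduced part\/}
$K(X,\Gm^{\wedge n})$. We use the same word for factors $\Gm$ of $X$.

Let $\square=\bb A^1$ with coordinate $x$. The function $u=1-1/x$ identifies
$\square\setminus\{0,1\}$ with $\Gm\setminus\{1\}$. Call a closed
$W\subset X\times\square^n$ {\it admissible\/} if all $u_i^{\pm1}$ are regular
and bounded on it. Equivalently, $W$ satisfies equations $P_i(x_i)=0$,
$1\leq i\leq n$, where $P_i\in A[x]$ and $P_i(0),P_i(1)$ are units. Put
   $$\Theta^nE(X)=\colim_{W\text{ admissible}}E_W(X\times\square^n),\qquad
     G^n=L\Theta^nK.$$
For regular $X$, localization and d\'evissage in each coordinate give
\begin{equation}\label{red}
   K(X,\Gm^{\wedge n})\simeq\Theta^nK(X).
\end{equation}
The presheaf $G^n$ is $\bb A^1$-invariant and commutes with finite products
and filtered colimits of rings. A finite flat map $Z\to X$ has a trace
$G^n(Z)\to G^n(X)$, because one can take norms of the $P_i$. Traces commute
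with base change and composition.

\subsection{Kernels}\label{kernels}

Let $X,X'$ be regular affine schemes, and let $Y,Y'$ be products of copies of
$\Gm$ and $\square$. A {\it kernel\/} is a diagram of affine schemes
   $$X\times Y\xleftarrow{\ q\ }C\xrightarrow{\ p\ }X'\times Y'$$
with $p$ of finite type, together with a coherent sheaf $\cc E$ on $C$ which
is flat over $X'$. By default $\cc E=\cc O_C$. Let
$W\subset X\times\Delta^d\times Y$ be closed, and suppose that $q^{-1}W$ is
finite over $X'\times\Delta^d\times Y'$, with image $W'$. Then
$p_*(\cc E\otimes q^*(-))$ induces a map $K_W\to K_{W'}$. These operators
commute with the simplicial structure and with base change in $X'$. They are
additive in short exact sequences of sheaves $\cc E$.

Any homotopy class in $LK(X,Y)$ or in its variants below, and any homotopy
between two classes, involves only finitely many supports and their simplicial
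pullbacks. We may therefore use kernels depending on an integer parameter,
chosen large in terms of these supports. All our conditions on the parameter
are stable under simplicial pullback. We also note:
\begin{equation}\label{null}
\text{an operator factoring through restriction to $X[1/f]$ induces zero on
$\Gamma_f$.}
\end{equation}
Here the factorization is to be compatible with inverting $f$ on $X'$.

Let $\kappa:LK(X,Y)\to LK(X\times\Gm,Y\times\Gm)$ be the external product with
$[\cc O_{u=t}]-[\cc O_{u=1}]$, where $t$ and $u$ are the new coordinates in the
first and second argument. We recall the argument of~\cite{VCan,Sus}, since we
need it without a base field.

\begin{thm}[Cancellation]\label{cancel}
For $X$ regular affine and $Y=\Gm^n$, the map $\kappa$ is an equivalence onto
the summand reduced in $t$ and $u$. In particular
$G^n(X)\simeq\Omega_{\Gm}G^{n+1}(X)$.
\end{thm}

\begin{proof}
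Let $\rho_N$ be the operator back to $LK(X,Y)$ given by the kernel $\{t^N=1\}$
minus the kernel $\{t^N=u\}$. If $W$ is finite over
$X\times\Delta^d\times\Gm$, there is an $m$ with $|v(u)|\leq m|v(t)|$ at all
places of $W$ over $X\times\Delta^d$. For $N>m$ the equation $t^N=u$ forces
$v(t)=0$, so $\rho_N$ is defined on $W$. Counting ranks gives
$\rho_N\kappa=(N-(N-1))-(N-N)=1$.

The equations $z_1z_2=y_1y_2$ and $z_1+z_2=s(y_1+y_2)+(1-s)(1+y_1y_2)$ define
a finite flat homotopy between $(y_1,y_2)+(y_2,y_1)$ and
$(1,y_1y_2)+(y_1y_2,1)$. So in either argument the transposition of two
factors $\Gm$ acts by $-1$ on the reduced part. If $\alpha$ is reduced in
$t,u$, then $\kappa\alpha$, with new coordinates $t',u'$, is thus fixed by
$(t,u)\leftrightarrow(t',u')$. Applying $\rho_N$ in $t',u'$ with $N$ large
gives $\alpha=\kappa\rho_N\alpha$.
\end{proof}

\section{The Grayson tower and towers with supports}

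Let $K^\oplus(X,Y)$ be the direct sum $K$-theory of $\cc P(X,Y)$. The {\it
Grayson tower\/} consists of the presheaves
   $$\cc W^n=\Sigma^nLK^\oplus(-,\Gm^{\wedge n}).$$
For an additive category $\cc A$, let $\cc A(\Gm)$ be the category of its
objects with an automorphism. The transition maps of the tower come from the
natural map $\lambda:K^\oplus(\cc A(\Gm))\to\Omega K^\oplus(\cc A)$ which
regards an automorphism as a loop. By~\cite[\S9]{Gr} the cone of
$\cc W^{n+1}\to\cc W^n$ is
   $$\bb Z^{Gr}(n)[2n]:=\Sigma^nLK_0^\oplus(-,\Gm^{\wedge n}).$$

Let $E$ be an $\bb A^1$-invariant sheaf. Then $\Omega E(X)$ is the fibre of
$E(X\times\square)\to E(X\times\{0,1\})$. Admissible sets avoid the loci
$x_{n+1}=0,1$, so forgetting the last support condition gives a map
$\Theta^{n+1}E\to\Omega\Theta^nE$. These maps make the two middle terms of
\begin{equation}\label{zigzag}
   \cc W^n\xrightarrow{\ \alpha\ }\Sigma^nG^n\xleftarrow{\ \beta\ }
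   \Sigma^nL\Theta^nF^n\xrightarrow{\ \gamma\ }F^n
\end{equation}
into towers. Here $\alpha$ comes from~\eqref{red}, $\beta$ comes from
$F^n\to K$, and $\gamma$ forgets all supports. By construction $\beta$ and
$\gamma$ are maps of towers. All four terms commute with filtered colimits of
rings.

\begin{lem}\label{alpha}
On regular affine schemes $\alpha$ is an equivalence of towers.
\end{lem}

\begin{proof}
By~\cite[10.5]{Gr}, direct sum and exact $K$-theory have the same realization
on a simplicial exact category which is linear over a contractible simplicial
ring. Applied to $\cc P(X\times\Delta^\bullet,\Gm^n)$, this and~\eqref{red}
show that $\alpha$ is a levelwise equivalence.

To compare transition maps, put $\cc A=\cc P(X,\Gm^n)$, and let $\cc D$ be the
category of perfect complexes on $X\times\square^n$ with admissible support.
An object $(M,\theta)$ of $\cc A(\Gm)$ is sent to the cone of
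$1-x(1-\theta):M[x]\to M[x]$. Additivity gives a natural null-homotopy of the
induced map $K^\oplus(\cc A(\Gm))\to K(\cc D[x])$. At $x=0$ and $x=1$ the cone
vanishes, and the null-homotopy becomes the loop of the automorphism $1$ and
$\theta$ respectively. Hence, for a suitable orientation of $\square$, the map
to $\fib(K(\cc D[x])\to K(\cc D)^2)\simeq\Omega K(\cc D)$ is the one induced
by $\lambda$.
\end{proof}

\section{Rigidity and excision}\label{secrig}

In this section $X=\spec A$ is any regular affine scheme and $f\in A$ is a
nonzerodivisor.

\subsection{Removing poles}

On $X\times\Gm^n\times\square$ use the coordinates $u_1,\ldots,u_n$ and
$w=1-1/x$. Say that a closed subset has {\it type $(j,m)$\/} if the functions
   $$w^{\pm1},\qquad (1-w)^mu_i^{\pm1}\ \ (i\leq j),\qquad u_i^{\pm1}\ \ (i>j)$$
are regular and bounded on it. Thus the first $j$ coordinates may have poles
where $w$ tends to $1$. Let $M^j$ be obtained by applying $L$ to $K$-theory
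with supports of type $(j,m)$, $m$ arbitrary. Then $M^0$ is the part of
$LK(-,\Gm^{n+1})$ reduced in $w$, so $G^{n+1}$ is a summand of it. We get a map
$\iota:G^{n+1}\to M^n$.

\begin{prop}\label{poles}
The map $\iota:\Gamma_fG^{n+1}(X)\to\Gamma_fM^n(X)$ is injective on homotopy
groups.
\end{prop}

\begin{proof}
For $m\geq1$ let $C_m$ be the scheme over $\bb Z[u^{\pm1},w^{\pm1}]$ with
coordinates $a,b,z$ and equations
   $$ab=1-w,\qquad a^{m+1}=ub^m,\qquad z^2+(a+b)z+1=0.$$
Put $y=1+bz$. The equations imply
\begin{equation}\label{ab}
   a^{2m+1}=u(1-w)^m,\qquad b^{2m+1}=u^{-1}(1-w)^{m+1},\qquad
   y\,(1+bz^{-1})=w.
\end{equation}
So $C_m$ is a finite complete intersection over $\Gm^2$, and hence flat. With
the map $(z,y):C_m\to\Gm^2$ it is a correspondence from $\Gm^2$ to itself.

{\it Step 1: $C_m$ lowers the type.} On $C_m$ the condition $y\neq1$ implies
$w\ne1$. So $\{y\neq1\}$ is a kernel $c_j$ which replaces the coordinates
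$(u_j,w)$ by $(z,y)$. Consider a place of the preimage of a support of type
$(j,m)$. By~\eqref{ab} the functions $a,b$ are bounded, hence so are
$z^{\pm1},y^{\pm1}$, and
   $$(2m+1)\,v(1-y)=(2m+1)\,v(b)\geq v(1-w).$$
If $1/(1-y)$ is bounded at this place, then $v(1-w)=0$ and all coordinates are
bounded there. Thus the preimage is finite over the target, and its image has
type $(j-1,m(2m+1))$.

{\it Step 2: $C_m$ has degree one.} The ring
$\pi_0LK(\bb G_{m,\bb Z}^2,\Gm^2)$ acts through kernels on the homotopy groups
of $\Gamma_fLK(-,\Gm^{n+1})$, in the coordinates $(u_j,w)$. Let $e$ be its
idempotent defining the reduced part. By Theorem~\ref{cancel} and
$K_0(\bb Z)=\bb Z$ we have $e[C_m]e=\ell e$ for an integer $\ell$.

To find $\ell$, let the ring act on $K_2(\bb G_{m,\bb Q}^2)$. Modulo
constants, the norm of $\{z,y\}$ and $\ell\{u,w\}$ must have the same tame
symbol along $u=0$. The field $\bb Q(a,w)$ is totally ramified over $u=0$, with
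uniformizer $a$, and there $v(b)=-1$. In its completion the quadratic equation
has roots $z_1,z_1^{-1}$, with $z_1=-b$ and $y_1=-b^2$ up to principal units.
The two roots contribute
   $$\{z_1,y_1\}+\{z_1^{-1},w/y_1\}=\{z_1,y_1^2\}+\{z_1^{-1},w\}.$$
The first term on the right has the tame symbol of $\{-b,b^4\}=0$. The second
has that of $\{u,w\}$, since $v(z_1^{-1})=1$. Hence $\ell=1$.

{\it Step 3.} By Step 2, each $(1-e_j)c_j$ fixes the classes of
$\Gamma_fG^{n+1}(X)$ inside $\Gamma_fM^0(X)$, whatever its parameter. Suppose
$\iota\xi=0$. Then $\xi$ vanishes already with supports of some type $(n,m)$.
Apply $(1-e_n)c_n,\ldots,(1-e_1)c_1$ in turn, with the parameters given by
Step~1. We find that $\xi=0$ in $\Gamma_fM^0(X)$.
\end{proof}

\subsection{Rigidity}

\begin{thm}\label{rigid}
Let $P\in A[\tau]$ satisfy $P\equiv1\bmod f$ and $P(0)=P(1)=1$, and put
$U=\spec A[\tau,1/P]$. The sections $\sigma_0,\sigma_1:X\to U$ given by
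$\tau=0,1$ induce the same map $\pi_*\Gamma_fG^n(U)\to\pi_*\Gamma_fG^n(X)$.
\end{thm}

\begin{proof}
Let $X'=X\times\Gm\times\bb A^1$ with coordinates $t,s$, let $r=\deg P$, and put
   $$Q(w)=(w-1)^r\Bigl(wP\Bigl(\frac{s(t-1)}{w-1}\Bigr)-t\Bigr).$$
This is a monic polynomial in $w$ with constant term $\pm t$. So the subscheme
$C=\{Q=0,\ w\neq1\}$ is closed in $X'\times\square$ and flat over $X'$, and
$w^{\pm1}$ is bounded on it. The function $\tau=s(t-1)/(w-1)$ satisfies
$P(\tau)=t/w$, and so defines a map $C\to U$. Every function on $U$ becomes
bounded on $C$ after multiplication by a power of $1-w$. Therefore the kernel
$C\times\Gm^n$ defines a map
   $$LK(U,\Gm^n)\longrightarrow M^n(X').$$

At $s=0$ we have $Q=(w-t)(w-1)^r$ and $\tau=0$. On $G^n(U)$ the map is then
$\iota\kappa\sigma_0^*$.

At $s=1$ we have $Q(t)=0$. Write $Q=(w-t)Q_1$, so that
$Q_1\equiv(w-1)^r\bmod f$. By additivity the map is now the sum of
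$\iota\kappa\sigma_1^*$ and the operator of $C_1=\{Q_1=0,\ w\neq1\}$. On $C_1$
the function $f$ is invertible and $(1-w)^r/f$ is bounded. Hence $C_1$ even
defines a map $LK(U[1/f],\Gm^n)\to M^n(X\times\Gm)$. By~\eqref{null} it
induces zero on $\Gamma_f$.

As $M^n$ is $\bb A^1$-invariant, $\iota\kappa\sigma_0^*=\iota\kappa\sigma_1^*$
on $\pi_*\Gamma_fG^n(U)$. Now apply Proposition~\ref{poles} and
Theorem~\ref{cancel}.
\end{proof}

Put $J(X)=|d\mapsto\Gamma_f\Theta^nK((X\times\Delta^d)^\loc)|$.

\begin{cor}\label{locA1}
If $X=X^\loc$, the natural maps
   $$\Gamma_fG^n(X)\to\Gamma_fG^n((X\times\bb A^d)^\loc),\qquad
     \Gamma_fG^n(X)\to J(X)$$
are equivalences. In particular $J$ is $\bb A^1$-invariant.
\end{cor}

\begin{proof}
For the first map we may take $d=1$. The zero section splits it. A class $\xi$
on $X_1=(\spec A[y])^\loc$ is defined over some $A[y,1/P_0]$ with
$P_0\equiv1\bmod f$. Pull it back along $y\mapsto y\tau$ and apply
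Theorem~\ref{rigid} over $X_1$, with
   $$P=P_0(y\tau)\bigl((1-\tau)/P_0(0)+\tau/P_0(y)\bigr).$$
It follows that $\xi$ comes from $X$.

Put $X_d=(X\times\Delta^d)^\loc$. For any presheaf $E$ the map
$E(X_\bullet)\to E(X_\bullet\times\bb A^1)$ is a simplicial homotopy
equivalence. The homotopy multiplies the last coordinate by the functions
$\Delta^d\to\Delta^1=\bb A^1$ attached to the monotone maps $[d]\to[1]$. Hence
$|E(X_\bullet)|\simeq|LE(X_\bullet)|$. Thus
$J(X)\simeq|\Gamma_fG^n(X_\bullet)|$, and the second assertion follows from
the first.
\end{proof}

\subsection{Excision}

\begin{thm}\label{excision}
If $X=X^\loc$, then $\Gamma_fG^n(X)\to\Gamma_fG^n(X^h)$ is an equivalence.
\end{thm}

\begin{proof}
For $n=0$ this is excision in $K$-theory, so let $n\geq1$. Let $h\in A[z]$ be
monic with $h\equiv z^r(z-1)\bmod f$, and put $B=A[z]/(h)$. Consider the open
subschemes $N=\spec B[1/g_0]$ which are \'etale over $X$ and whose reduction
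modulo $f$ is the component $z=1$. Their limit is $N^\loc$. By Gabber's
criterion~\cite[Tag~09XI]{St}, $X^h$ is the cofiltered limit of finite towers
of extensions of the form $N^\loc\to X$. So it suffices to treat one of them.

{\it A transfer.} Fix $N$ and finitely many admissible supports over
$N\times\Delta^d$ and over $N[1/f]\times\Delta^d$. Choose $m\geq1$ so that
$g_0^mu_i^{\pm1}$ on the former, and $(fg_0)^mu_i^{\pm1}$ on the latter, are
integral over $A[\Delta^d]$. Choose $g_1\in g_0^mB$ whose image in $B/f^{m+1}$
is the idempotent defining $N$, and put $g=g_1^2$. Then
   $$g\in g_0^{m+1}B,\qquad g(1-g)\in f^{m+1}g_0^mB,\qquad
     g\equiv1\bmod f^{m+1}\ \text{on }N.$$
Take the kernel $N[1/g]\times\square^n$, mapped to $N\times\square^n$ by
inclusion and to $X\times\square^n$ by $x_i\mapsto x_i/g$. It replaces $u_i$
by $\varphi_i=1+g(u_i-1)$. We have
   $$\varphi_i\cdot\bigl(1+g(u_i^{-1}-1)\bigr)=1+g(1-g)(u_i+u_i^{-1}-2).$$
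The two factors on the left are bounded over $X\times\Delta^d$, respectively
over $X[1/f]\times\Delta^d$. In both cases the right side is $1+f\zeta$ with
$\zeta$ integral over $A[\Delta^d]$. So $\varphi_i^{\pm1}$ is bounded once
$X\times\Delta^d$ is replaced by $(X\times\Delta^d)^\loc$.

At a place where the $x_i/g$ are bounded we have $v(g(u_i-1))\leq0$. Since
$g(u_i-1)/g_0$ is bounded, $v(g_0)=0$, and then $v(g)=v(u_i-1)=0$. This proves
the finiteness required in~\ref{kernels}. We obtain an operator $T$ from the
classes of $\Gamma_fG^n(N)$ with the given supports to
$J(X)\simeq\Gamma_fG^n(X)$.

The same computation, with $g_0=1$, applies to a square matrix $\mu$ over the
base such that $\mu^2\equiv\mu\bmod f^{m+1}$. Replace $B$ by the commutative
algebra generated by $\mu$ and $(\mu^2-\mu)/f^{m+1}$, replace $g$ by $\mu$,
and let $\cc E$ be the module on which $\mu$ acts. Call the resulting operator
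$S_\mu$. If $\mu$ is an idempotent with free image of rank one, then $S_\mu$
is the natural map to $J$.

{\it Surjectivity.} Write $N\times_XN=N\sqcup N'$, where $f$ is invertible on
$N'$. The restriction of $T\xi$ to $N$ is the sum of the two corresponding
terms. The first is $S_g\xi$, which equals $\xi$ by the homotopy
$S_{1+s(g-1)}$.

For the second, take a support over $N[1/f]\times\Delta^d$. Consider a place,
over $(N\times\Delta^d)^\loc$, of its preimage in the $N'$-part of the kernel.
The case $v(f)=0$ was treated above. Let $v(f)>0$. If $v(g_0)=0$, the
valuation would have a centre in $N'\cap\{f=0\}=\emptyset$. So $v(g_1)>0$, and
then $v(g_1)\geq(m+1)v(f)$. As $g\in g_1g_0^mB$, this gives
$v(\varphi_i-1)>0$. Thus $\varphi_i^{\pm1}$ is bounded at the place and
$x_i/g$ is not. So the $N'$-part carries these supports finitely onto
admissible supports over $(N\times\Delta^d)^\loc$ itself. By~\eqref{null} it
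contributes zero. Hence $T\xi$ restricts to $\xi$ on $N^\loc$.

{\it Injectivity.} Suppose that $\xi\in\pi_*\Gamma_fG^n(X)$ vanishes on some
$N$. Choose $m$ large for $\xi$ and for a null-homotopy of $\xi|_N$. Then
$0=T(\xi|_N)=S_\mu\xi$, where $\mu$ is the matrix of multiplication by $g$ on
$B$. Modulo $f^{m+1}$ it is an idempotent with free image of rank one, that
is, the product of a column and a row whose scalar product is $1$. As $f$ lies
in the Jacobson radical, it lifts to an idempotent $\mu_0$ of the same kind.
The homotopy $\mu_0+s(\mu-\mu_0)$ gives $\xi=S_{\mu_0}\xi=S_\mu\xi=0$.
\end{proof}

\section{The Grayson bispectrum over a discrete valuation ring}

From now on $V$ is either a perfect field or a discrete valuation ring of
mixed characteristic with perfect residue field $k$ and uniformizer $\pi$. For
a field we put $\pi=1$. Let $Sm/V$ be the category of smooth separated
$V$-schemes of finite type. We need one result over fields.

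\begin{thm}[\cite{GP2,DP,EHKSY}]\label{shi}
Let $H$ be an additive $\bb A^1$-invariant presheaf of abelian groups on smooth
affine schemes over a perfect field. Suppose $H$ is functorial for spans
$X\leftarrow Z\to Y$ with $Z$ finite syntomic over $X$. Then the Nisnevich
cohomology of $H_\nis$ is $\bb A^1$-invariant.
\end{thm}

The cited papers prove this for stable framed presheaves on all smooth
schemes; see~\cite[Theorem~1.1]{GP2} and~\cite[Theorem~3.4.11]{EHKSY}. Our $H$
extends to one by evaluation on Jouanolou torsors. Indeed, a framed
correspondence has an underlying finite syntomic span, and a span lifts to the
torsors uniquely up to homotopy.

Put $\delta=\cofib(G^n\to G^n_\nis)$. It vanishes on henselian local rings.
Direct image along a finite map commutes with sheafification for $G^n$, as one
checks on stalks. So $\delta$ inherits from $G^n$ the traces along finite flat
maps, possibly twisted by a line bundle, with their base change and
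additivity. This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $(\bar C,C,\sigma,Z)$ over $X$ be as in Lemma~\ref{move}, and
suppose $\delta(X)\simeq\delta(X\times\bb A^1)$. Let $C\to Y$ be a map to an
affine scheme. If $\xi\in\pi_*\delta(Y)$ vanishes on an affine open containing
the image of $C\setminus Z$, then $\sigma^*\xi=0$. The same holds for
$\delta(-[1/\pi])$.
\end{itemize}
Indeed, take the trace of $\xi$ along the divisor $D$ of Lemma~\ref{move}. It
restricts to $\sigma^*\xi$ at $0$ and to zero at $1$.

\begin{lem}\label{generic}
If $R$ is the henselization of $Y\in Sm/V$ at a point, then
$\delta(R[1/\pi])=0$.
\end{lem}

\begin{proof}
We may assume that $\pi$ is not a unit in $R$. By Theorem~\ref{shi}, $\delta$
is $\bb A^1$-invariant on smooth affine schemes over the perfect field
$V[1/\pi]$. After passing to an \'etale neighbourhood, a given class is defined
on $Y[1/\pi]$, where $Y$ is affine and connected with irreducible closed
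fibre. The class vanishes at the generic point, hence on some $Y[1/\pi h]$ with
$h$ not divisible by $\pi$. If $h$ is a unit in $R$ we are done. Otherwise
apply Lemma~\ref{present}(a) and $(*)$.
\end{proof}

\begin{prop}\label{A1}
The sheaf $G^n_\nis$ is $\bb A^1$-invariant on $Sm/V$.
\end{prop}

\begin{proof}
For a field this follows from Theorem~\ref{shi}. Otherwise sheafify the
sequence $\Gamma_\pi G^n\to G^n\to G^n(-[1/\pi])$. By Lemma~\ref{generic} the
last term becomes $G^n_\nis(-[1/\pi])$, which is $\bb A^1$-invariant. By the
descent spectral sequence it remains to show that $H_\nis$ has
$\bb A^1$-invariant cohomology, where $H=\pi_q\Gamma_\pi G^n$. All
henselizations $Y^h$ below are taken along $\pi$. Corollary~\ref{locA1} and
Theorem~\ref{excision} give
\begin{equation}\label{hinv}
   H(Y^h)\cong H((Y\times\bb A^1)^h)
\end{equation}
for smooth affine $Y$.

Let $(A,I)$ be a henselian pair over $V$. A finite syntomic span from
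$\spec A/I$ to a smooth affine $Y'$ lifts to $\spec A$. To see this, lift the
middle term to a syntomic $A$-algebra~\cite[Tag~07M8]{St}. By Zariski's main
theorem and the henselian property it has an open part which is finite over
$A$ and has the same reduction. Then lift the map to $Y'$ by
smoothness~\cite{Elk}.

In particular, spans from $Y_k$ to $Y'_k$ lift to spans from $Y^h$ to $Y'^h$.
Two lifts glue with the constant span on $Y_k\times\bb A^1$ to a span on the
closed subscheme $\{\pi s(1-s)=0\}$ of $(Y\times\bb A^1)^h$. This span lifts
to $(Y\times\bb A^1)^h$. So by~\eqref{hinv} the two lifts induce the same map
on $H$.

Every smooth affine $k$-scheme has a smooth affine lift. Hence
$H'(Y_k)=H(Y^h)$ defines a presheaf over $k$, and it satisfies the hypotheses
of Theorem~\ref{shi}. Let $i:\spec k\to\spec V$. The natural map
$H_\nis\to i_*H'_\nis$ is an isomorphism on stalks, because $H$ commutes with
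filtered colimits and vanishes on the generic fibre. Thus
$H^*(Y,H_\nis)=H^*(Y_k,H'_\nis)$, which is $\bb A^1$-invariant.
\end{proof}

\begin{prop}\label{zar}
If $R$ is a local ring of $Y\in Sm/V$, then $\delta(R)=0$.
\end{prop}

\begin{proof}
Points of the generic fibre are covered by the case of a field. So we consider
points over the closed point of $\spec V$. Theorem~\ref{excision} holds for
$G^n_\nis$ by descent, and hence for $\delta$. At a generic point of the fibre
$R$ is either a field, or a discrete valuation ring with
$\delta(R)=\Gamma_\pi\delta(R)=\Gamma_\pi\delta(R^h)=0$.

It now suffices to show that a class $\xi$ on an affine $Y$ vanishes on the
local ring $R$ of any closed point of the fibre. We may assume the fibre
irreducible. By the previous case $\xi$ vanishes on some $Y[1/h]$ with $h$
nonzero on the fibre, and we may assume that $h$ is not a unit in $R$. Take
$S,R_0,h_0,P$ from Lemma~\ref{present}(b). The rings $R_0$ and $R$ have the
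same henselization along $h_0$, so
$\Gamma_{h_0}\delta(R_0)\simeq\Gamma_{h_0}\delta(R)$. Hence $\xi|_R$ comes
from a class $\xi_0$ on $R_0$ which vanishes on $R_0[1/P]$.

Extend $\xi_0$ to a principal open $U\subset\bb A^1_S$ so that it vanishes on
$U[1/P]$. Put $X=\spec R_0$, $\bar C=\bb P^1_X$ and $C=U\times_SX$. Let
$\sigma$ be the diagonal and $Z$ the complement of $U[1/P]\times_SX$. By
Proposition~\ref{A1} we may apply $(*)$, and so $\xi_0=0$.
\end{proof}

\begin{prop}\label{omega}
The map $\kappa:G^{n-1}_\nis\to\Omega_{\Gm}G^{n}_\nis$ is an equivalence on
$Sm/V$ for all $n\geq1$.
\end{prop}

\begin{proof}
By Proposition~\ref{A1} and Lemma~\ref{spectra}(a), it suffices to evaluate on
the henselization $R$ at a generic point of a fibre. By Theorem~\ref{cancel}
we need only show that $\delta(X)=0$ for $X=\spec R[t^{\pm1}]$.

By Proposition~\ref{zar}, a class on $X$ vanishes outside a subscheme
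$Z\subset\bb P^1_R$ which is finite over $R$ and contains the sections $0$ and
$\infty$. As $R$ is henselian, $Z=Z_0\sqcup Z_\infty$ with $0\subset Z_0$ and
$\infty\subset Z_\infty$. Take $\bar C=\bb P^1_X$ and $C=\bb G_{m,X}$. The
diagonal $\sigma$ has the equation $x_1-tx_0$. Its restriction to
$\{0,\infty\}$ extends to the generator of $\cc O(1)$ on $Z_X$ which is
$-tx_0$ over $Z_0$ and $x_1$ over $Z_\infty$. So $(*)$ shows that the class is
zero.
\end{proof}

Thus $\bb G=(G^0_\nis,G^1_\nis,\ldots)$, with bonding maps $\kappa$, is a
motivically fibrant $(S^1,\Gm)$-bispectrum over $V$.

\section{Comparing the two towers}

\begin{lem}\label{bir}
Let $B$ be a motivic $S^1$-spectrum over $V$ with $\Omega_{\Gm}B=0$. Then
every map $G^n_\nis\to B$ with $n\geq1$ is zero.
\end{lem}

\begin{proof}
Such maps correspond to maps of presheaves $\Theta^nK\to B$ on smooth affine
schemes. Put $\Phi E(X)=|d\mapsto\colim_UE(U)|$, where $U$ runs over the affine
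open neighbourhoods of $X\times\{\text{vertices}\}$ in $X\times\Delta^d$. There
is a natural map $E\to\Phi E$. Each $U$ is dense in every fibre, so
$B\simeq\Phi B$ by Lemma~\ref{spectra}(b). It therefore suffices to prove that
$\Phi\Theta^nK=0$.

We follow~\cite[\S2]{Sus}. Let $H=\pi_q\Theta^nK$. Consider an admissible
support over $Y$ with last equation $P_n(x_n)=0$. Its pullback along
$x_n\mapsto sx_n$ is admissible over the neighbourhood $\{P_n(s)\neq0\}$ of
$Y\times\{0,1\}$ in $Y\times\bb A^1$, and it is empty at $s=0$. So every
$\xi\in H(Y)$ extends naturally to a germ along $Y\times\{0,1\}$ with values
$0$ and $\xi$. Now take $Y=U$, and substitute for $s$ the functions
$\Delta^d\to\Delta^1$ attached to the monotone maps $[d]\to[1]$. They send
vertices to $\{0,1\}$, so we obtain a simplicial contraction of
$d\mapsto\colim_UH(U)$. The lemma follows.
\end{proof}

\begin{thm}\label{bispectra}
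On smooth affine $V$-schemes the map $\beta$ of~\eqref{zigzag} is an
equivalence, and $\gamma\beta^{-1}$ induces equivalences
$\Sigma^nG^n_\nis\simeq F^n$. They identify $\bb G$ with $f_0KGL$ in $SH(V)$.
\end{thm}

\begin{proof}
Effective covers commute with smooth pullback, so $F^n$ is represented on
$Sm/V$ by $f_nKGL$. An admissible set $W$ is quasi-finite over $X$, so it has
codimension at least $n$ in each fibre. By Lemma~\ref{spectra}(b) we get
$F^n_W\simeq K_W$. Thus $\beta$ is an equivalence.

The map $\kappa$ is multiplication by the class of $\{u=t\}$ in
$\Theta^1K(\Gm)\simeq\Theta^1F^1(\Gm)$, whose support is empty over $t=1$. By
the proof of Lemma~\ref{alpha}, forgetting its support gives the class of the
unit $t$ in $\pi_1F^1(\Gm)$. Up to sign this is the Bott class. So by Bott
periodicity the bispectrum $(\Sigma^{-n}F^n)_n$, with multiplication by this
class as bonding map, is $f_0KGL$. The maps $\beta$ and $\gamma$ commute with
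products, and we obtain a triangle
   $$\bb B\longrightarrow\bb G\longrightarrow f_0KGL\longrightarrow\Sigma\bb B.$$
By Proposition~\ref{omega} the levels of $\bb B$ are
$B^n=\fib(G^n_\nis\to\Sigma^{-n}F^n)$, and $\Omega_{\Gm}B^n\simeq B^{n-1}$.

We have $B^0=0$, so $\bb B$ is right orthogonal to the effective spectra. As
$f_0KGL$ is effective, the triangle splits, and $B^n$ is a retract of
$G^n_\nis$. If $B^{n-1}=0$, the retraction is zero by Lemma~\ref{bir}, and so
$B^n=0$. By induction $\bb B=0$.
\end{proof}

\begin{defs}{\rm
A regular local ring $(R,\mathfrak m)$ is {\it of smooth type\/} if it contains
either a field, or a discrete valuation ring of mixed characteristic with
perfect residue field whose uniformizer lies in
$\mathfrak m\setminus\mathfrak m^2$.
}\end{defs}

Every unramified regular local ring is of smooth type, whatever its residue
field: use $\bb Z_{(p)}$. So is every local ring of a smooth scheme over a
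Dedekind domain whose closed points have perfect residue fields.

\begin{thm}\label{local}
For a regular local ring $R$ of smooth type, all maps in~\eqref{zigzag} are
equivalences. Thus there are natural equivalences
   $$\cc W^\bullet(R)\simeq F^\bullet(R),\qquad
     \bb Z^{Gr}(n)(R)\simeq\bb Z(n)(R).$$
\end{thm}

\begin{proof}
For a local ring of a smooth $V$-scheme, combine Lemma~\ref{alpha},
Proposition~\ref{zar} and Theorem~\ref{bispectra}. In general let $V\subset R$
be the prime field or the given valuation ring. The map $V\to R$ is flat, and
its fibres are regular over perfect fields. By Popescu's
theorem~\cite[Tag~07GC]{St}, $R$ is a filtered colimit of local rings of
smooth $V$-schemes. All terms of~\eqref{zigzag} commute with this colimit.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a regular Noetherian scheme of finite dimension whose local rings
are of smooth type. Then the Zariski sheafification of the Grayson tower on
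$X$ is naturally equivalent to the slice tower, and so is its Nisnevich
sheafification. Consequently the strongly convergent Grayson spectral sequence
   $$E_2^{pq}=H^{p-q}(X,\bb Z^{Gr}(-q))\Longrightarrow K_{-p-q}(X)$$
is isomorphic to the spectral sequence of the slice tower of $KGL_X$.
\end{thm}

\begin{proof}
The zigzag~\eqref{zigzag} consists of maps of towers of presheaves. By
Theorem~\ref{local} they are equivalences on Zariski stalks. As $X$ is
Noetherian of finite dimension, they become equivalences of Zariski sheaves.
The same applies to all \'etale $X$-schemes of finite type, and $F^n$ is a
Nisnevich sheaf. This gives the Nisnevich statement. Equivalent towers have
isomorphic spectral sequences. Convergence holds because $\cc W^n$ is
$n$-connective and $X$ has finite cohomological dimension.
\end{proof}

\appendix
\section{Some facts on curves and spectra}

The facts below are variants of standard ones. The first is Voevodsky's
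argument with standard triples~\cite{VPre}. For the second compare~\cite{DKO}
and Lindel~\cite{Lin}.

\begin{lem}\label{move}
Let $\bar C$ be projective over an affine scheme $X$. Let $C\subset\bar C$ be a
quasi-affine open subscheme, smooth of relative dimension one, with a section
$\sigma$. Let $Z\subset\bar C$ be a closed subscheme, finite over $X$, which
contains $\partial=(\bar C\setminus C)_{\rm red}$. Assume that some ample line
bundle is trivial on $Z$, and that the canonical section of
$\cc O(\sigma)|_\partial$ extends to a generator of $\cc O(\sigma)|_Z$. Both
assumptions hold if $X$ is local. Then there is a Cartier divisor
$D\subset C\times\bb A^1$, finite and flat over $X\times\bb A^1$, such that
$D_0=\sigma+D'$ and both $D'$ and $D_1$ are disjoint from $Z$.
\end{lem}

\begin{proof}
If $X$ is local, then $Z$ is semilocal. So line bundles on $Z$ are trivial, and
units lift from $\partial$ to $Z$.

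Let $\cc L$ be a high power of the ample bundle, $\ell$ a generator of
$\cc L|_Z$, and $\epsilon$ the given generator of $\cc O(\sigma)|_Z$. Lift
$\ell$ to a section $s_1$ of $\cc L$, and $\ell/\epsilon$ to a section of
$\cc L(-\sigma)$. Let $s_0$ be the image of the latter in $\cc L$. Then $s_0$
and $s_1$ agree and generate $\cc L$ on $\partial$. The zero scheme $D$ of
$(1-s)s_0+ss_1$ is proper and quasi-affine over $X\times\bb A^1$, hence
finite. It is flat because it is a Cartier divisor in every fibre.
\end{proof}

\begin{lem}\label{present}
Let $Y\in Sm/V$ be affine, and let $y$ lie in the fibre $Y_0$ over the closed
point of $\spec V$. Let $h\in\cc O(Y)$ vanish at $y$ and be a nonzerodivisor
on $Y_0$.
\begin{itemize}
\item[(a)] Over $X=\spec\cc O^h_{Y,y}$ there are $(\bar C,C,\sigma,Z)$ as in
Lemma~\ref{move} and a map $C\to Y$ which is the canonical map on $\sigma$,
such that $h$ is invertible on $C\setminus Z$.
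\item[(b)] Let $y$ be closed and $R=\cc O_{Y,y}$. There are a local ring $S$ of
an affine space over $V$, a local ring $R_0$ of $\bb A^1_S$ at a point of the
closed fibre, and an essentially \'etale local map $R_0\to R$ with the
following property. Some $h_0\in R_0$ divides a monic polynomial $P$ over $S$
and satisfies $h_0R=hR$ and $R_0/h_0=R/h$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Quillen's lemma~\cite[\S7, 5.12]{Q} to $Y_0$ and lift the functions it
provides. Near $y$ we get a smooth map $Y\to\bb A^{r}_V$ of relative dimension
one which is quasi-finite on $\{h=0\}$ at $y$.

(a) Let $C=Y\times_{\bb A^r}X$, with the diagonal section $\sigma$ and its
closed point $c$. As $X$ is henselian, we can shrink $C$ around $c$ so that
$\{h=0\}$ is local and finite over $X$. We can also arrange that the closed
fibre $C_0$ is irreducible and that $C$ is \'etale over $\bb A^1_X$. By
Zariski's main theorem $C$ is open in a scheme $C'$ finite over $\bb P^1_X$.
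Using the henselian property again, choose an effective Cartier divisor
$H\subset C$ which is local and finite over $X$.

The finitely generated modules $H^1(C',\cc O(mH))$ are successive quotients of
one another, so they stabilize. Hence for large $m$ some section generates
$\cc O(mH)$ along $H$. Together with the canonical section it defines a map
$C'\to\bb P^1_X$ whose fibre over $\infty$ is $mH$. This map is quasi-finite
along $C_0$. It contracts every other component of the closed fibre, since
these miss $H$. Let $C'\to\bar C\to\bb P^1_X$ be its Stein factorization.
Replace $C$ by its quasi-finite locus, which still contains $\sigma$ and
$\{h=0\}$. Then $C$ is open in $\bar C$. Its complement has finite closed
fibre, so it is finite over $X$. Take $Z=(\bar C\setminus C)\cup\{h=0\}$.

(b) Let $S$ be the local ring at the image of $y$. By Zariski's main theorem
$R/h=\Lambda_{\mathfrak n}$ for a finite $S$-algebra $\Lambda$ and a maximal
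ideal $\mathfrak n$. The residue extension of $S\to R$ is finite and
separable. So there is a unit $\tau\in R$ which generates this extension and
is an \'etale coordinate over $S$. Change $\tau$ modulo $\mathfrak m_R^2$ so
that its image in $R/h$ comes from an element of $\Lambda$ lying in all maximal
ideals other than $\mathfrak n$. Let $R_0$ be the local ring of $\bb A^1_S$ at
$\tau(y)$.

Then $R/h=\Lambda\otimes_{S[\tau]}R_0$ is finite and unramified over $R_0$,
with the same residue field. By Nakayama's lemma $R/h=R_0/I$ for an ideal $I$,
and $I$ contains a monic polynomial. The essentially \'etale local map
$R_0/I\to R/IR$ has a retraction, so it is an isomorphism. Thus $IR=hR$, and
$I$ is principal by faithful flatness.
\end{proof}

\begin{lem}\label{spectra}
\begin{itemize}
\item[(a)] A motivic $S^1$-spectrum over $V$ is zero if it vanishes on the
henselizations of all $Y\in Sm/V$ at the generic points of their fibres.
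\item[(b)] Let $Y\in Sm/V$, and let $W\subset Y$ be closed of codimension at
least $n$ in each fibre. Then the $S^1$-spectrum $Y/(Y\setminus W)$ lies in the
localizing subcategory generated by the spectra $\Gm^{\wedge n}\wedge E$.
\end{itemize}
\end{lem}

\begin{proof}
Over a perfect field, (a) is due to Morel~\cite[\S6.1]{Mor}, and (b) follows
from homotopy purity and a stratification of $W$ by smooth schemes. Otherwise
let $i$ and $j$ be the closed and the generic point of $\spec V$, and use the
localization triangle $j_\#j^*E\to E\to i_*i^*E$ of~\cite[\S3.2]{MV}. In (a)
the case of a field gives first $j^*E=0$, so that $E=i_*i^*E$, and then
$i^*E=0$. Part (b) follows because $j_\#$ and $i_*$ commute with colimits and
with $\Gm\wedge-$.
\end{proof}

\end{document}
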